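\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Coupled nonlinear oscillators: classification of metamorphoses of
amplitude profiles. One isola for the effective equation, arbitrarily many
for the exact equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a periodically driven linear oscillator which carries a second
mass on a cubic spring.

For the approximate effective equation we classify the singular points of
the Krylov-Bogoliubov-Mitropolsky amplitude profile for all positive values
of the parameters. As the force grows from zero to infinity there are $0$,
$2$ or $4$ singular points, counted with multiplicity, and they are of four
possible types. A nonsingular profile has at most one isola, and there are
exactly three generic sequences of metamorphoses. Necessary and sufficient
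conditions for the existence of real singular points are given.

For the exact fourth-order equation we prove, with no truncation of
harmonics, that the number of coexisting isolas of the $1:1$ resonance can
be arbitrarily large. Each of these isolas carries asymptotically stable
motions, and they occur at arbitrarily small mass ratios.
\end{abstract}

\section{Introduction}

A driven oscillator coupled to a second mass by a nonlinear spring is the
basic model of a nonlinear vibration absorber. We study the equations
\begin{equation}
\left.
\begin{array}{l}
m_{1}\ddot{x}_{1}+\nu _{1}\dot{x}_{1}+\alpha _{1}x_{1}-T=f\cos (\omega t) \\
m_{2}\ddot{x}_{2}+T=0
\end{array}
\right\} ,\qquad T=\nu _{e}\dot{y}-\sigma \alpha _{e}y+\gamma _{e}y^{3},
\label{model}
\end{equation}
where $y=x_{2}-x_{1}$, $\sigma \in \{1,0,-1\}$ and all other constants are
positive. The three values of $\sigma $ give a double-well, a purely cubic
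and an ordinary hardening spring. The resonance curve of such a system may
contain an \emph{isola}, that is, a closed curve detached from the main
branch. Isolas appear, merge and vanish at singular points of the resonance
curve. These events are called metamorphoses.

Okni\'{n}ski and Kyzio\l\ reduced (\ref{model}) to an exact fourth-order
equation and to an approximate effective equation \cite{OK2006}. In
\cite{KO2011}, which is our starting point, they obtained formulae for the
parameters at which the amplitude profile of the effective equation
($\sigma =1$) has a singular point at a chosen frequency. They exhibited a
self-intersection and an isolated point, and left open the question of when
the formulae give real values. Later they described the singular parameters
by the discriminant of a polynomial of degree eight, plotted sections of this
set, and found a family of cusps \cite{KO2020}. Singular points of the
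first-harmonic profile of the exact equation were computed numerically in
\cite{KO2013}. Outer and inner isolas of similar systems were studied in
\cite{AS2009,GKB2010,GB2017}, singularity theory was applied to them in
\cite{Cirillo2017}, and the birth of bistable frequency bands is analysed in
\cite{Sarkar2026}. Isolas were related to modal interactions by energy
balance in \cite{Kuether2015}, and a general Melnikov criterion for their
birth was proved in \cite{CH2020}.

As far as we know, it has not been determined how many singular points and
isolas the system can have, which types of singular point are possible, or
in what order metamorphoses occur. We answer these questions completely for
the amplitude profile of the effective equation, and we solve the reality
problem of \cite{KO2011}. In particular, this profile never has two isolas.
We then prove that the true periodic solutions of (\ref{model}) can form
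arbitrarily many.

Section 2 recalls the equations. Section 3.1 treats the effective equation
(Theorems \ref{T1}--\ref{T3}) and Section 3.2 the exact equation (Theorem
\ref{T4}). The examples of Section 4 show that the classification is sharp.
Section 5 discusses the results and their limits.

\section{Exact equation and effective equation}

Put $\mu =m_{1}m_{2}/(m_{1}+m_{2})$, $\bar{\omega}=\sqrt{\alpha _{e}/\mu }$,
$\tau =\bar{\omega}t$ and $z=y\sqrt{\gamma _{e}/\alpha _{e}}$. Elimination of
$x_{1}$ from (\ref{model}) gives the exact equation \cite{OK2006,KO2011}
\begin{equation}
\left( \tfrac{d^{2}}{d\tau ^{2}}+H\tfrac{d}{d\tau }+a\right) \left(
\tfrac{d^{2}z}{d\tau ^{2}}+h\tfrac{dz}{d\tau }-\sigma z+z^{3}\right) +\kappa
\left( H\tfrac{d}{d\tau }+a\right) \tfrac{d^{2}z}{d\tau ^{2}}=\gamma \Omega
^{2}\cos (\Omega \tau ),  \label{exact}
\end{equation}
where
\begin{gather*}
\kappa =\tfrac{m_{2}}{m_{1}},\quad \Omega =\tfrac{\omega }{\bar{\omega}},
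\quad h=\tfrac{\nu _{e}}{\mu \bar{\omega}},\quad
H=\tfrac{\nu _{1}}{(m_{1}+m_{2})\bar{\omega}}, \\
a=\tfrac{\alpha _{1}}{(m_{1}+m_{2})\bar{\omega}^{2}},\quad
\gamma =\tfrac{\kappa }{\kappa +1}\tfrac{f}{\alpha _{e}}
\sqrt{\tfrac{\gamma _{e}}{\alpha _{e}}}.
\end{gather*}
Dropping the second term on the left and discarding transients leads to the
effective equation
\begin{equation}
\tfrac{d^{2}z}{d\tau ^{2}}+h\tfrac{dz}{d\tau }-\sigma z+z^{3}=\gamma
B(\Omega )\cos (\Omega \tau +\delta ),  \label{effective}
\end{equation}
in which $\delta =\delta (\Omega )$ is a phase and
\begin{equation}
B(\Omega )=\frac{\Omega ^{2}}{\sqrt{P(\Omega ^{2})}},\qquad
P(X)=(X-a)^{2}+H^{2}X.
\end{equation}
The Krylov-Bogoliubov-Mitropolsky (KBM) amplitude profile of its $1:1$
resonance is the curve \cite{OK2006,KO2011}
\begin{equation}
A^{2}\left( h^{2}\Omega ^{2}+\left( \sigma +\Omega ^{2}-\tfrac{3}{4}
A^{2}\right) ^{2}\right) P(\Omega ^{2})=\gamma ^{2}\Omega ^{4},\qquad
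A,\Omega >0.  \label{profile}
\end{equation}
Throughout, $a,h,H,\gamma >0$.

\section{Classification of the metamorphoses}

\subsection{The case of the effective equation}

Let
\begin{equation*}
X=\Omega ^{2},\quad u=\tfrac{3}{4}A^{2},\quad J=\tfrac{3}{4}\gamma ^{2},\quad
s=X+\sigma ,\quad p=2a-H^{2},\quad b=a^{2}.
\end{equation*}
Then $P=X^{2}-pX+b$ is positive for $X\geq 0$, and $p<2\sqrt{b}$. Equation
(\ref{profile}) becomes
\begin{equation}
\Phi (X,u)\equiv \frac{P}{X^{2}}\,uZ=J,\qquad Z=(s-u)^{2}+h^{2}X.
\label{Phi}
\end{equation}
We fix $\sigma ,a,h,H$ and let $\gamma $ vary. The profiles are the level
curves of $\Phi $ in the quadrant $X,u>0$, and their singular points are the
critical points of $\Phi $. The \emph{multiplicity} of a singular point is
the intersection multiplicity of the curves $\Phi _{X}=0$ and $\Phi _{u}=0$.
We shall meet the following local forms of $\pm (\Phi -J)$:
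\begin{center}
\begin{tabular}{lcccc}
& isolated point & self-intersection & cusp & tacnode \\
form & $x^{2}+y^{2}$ & $x^{2}-y^{2}$ & $x^{2}-y^{3}$ & $x^{2}-y^{4}$ \\
multiplicity & $1$ & $1$ & $2$ & $3$
\end{tabular}
\end{center}

\subsubsection{Number of singular points}

Define
\begin{gather}
Q=2XP^{\prime }-P=3X^{2}-pX-b=3(X-q)(X+r),\qquad q,r>0, \\
F_{1}=(s-u)(s-3u)+h^{2}X,\qquad F_{2}=Qu+(X-\sigma )P.
\end{gather}
From $Z=F_{1}+2u(s-u)$ and $XZ_{X}=F_{1}+(s-u)(3u+X-\sigma )$ we get
\begin{equation}
\Phi _{u}=\frac{P}{X^{2}}F_{1},\qquad \frac{2uX}{\Phi }\Phi _{X}=
\frac{F_{2}}{P}-\frac{u+X-\sigma }{Z}F_{1}.  \label{grad}
\end{equation}
Thus singular points are the solutions of $F_{1}=F_{2}=0$, with the same
multiplicities. The equation $F_{1}=0$ forces $s/3<u<s$, so that
$X>X_{0}\equiv \max (0,-\sigma )$, and it gives
\begin{equation}
u=u_{\pm }(X)=\tfrac{1}{3}\left( 2s\pm \sqrt{D}\right) ,\qquad
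D=s^{2}-3h^{2}X=(X-\sigma )^{2}+(4\sigma -3h^{2})X.  \label{upm}
\end{equation}

Suppose first that $q=\sigma $, which requires $\sigma =1$. Then $F_{2}$ is
$X-1$ times a positive function, and the singular points are
$(1,u_{\pm }(1))$. There are two simple points, one double point or none,
according as $3h^{2}$ is less than, equal to or greater than $4$.

Now let $q\neq \sigma $. The equation $F_{2}=0$ with $u>0$ means that
\begin{equation}
X\text{ lies strictly between }\sigma \text{ and }q,\qquad u=U(X)\equiv
(\sigma -X)P/Q.  \label{U}
\end{equation}
Singular points therefore correspond, with multiplicities, to the roots
$X>X_{0}$ of
\begin{equation}
S(X)\equiv \tfrac{1}{4}Q^{2}F_{1}(X,U)=C_{1}C_{2}+\eta XQ^{2},\qquad
\eta =\tfrac{1}{4}h^{2},  \label{S}
\end{equation}
where
\begin{align*}
C_{1}& =\tfrac{1}{2}\left( sQ+(X-\sigma )P\right) =2X^{3}+(\sigma
-p)X^{2}-\sigma b, \\
C_{2}& =\tfrac{1}{2}\left( sQ+3(X-\sigma )P\right) =3X^{3}-2pX^{2}+(b+\sigma
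p)X-2\sigma b.
\end{align*}
Note that $S(q)>0$. We need the following coefficients of
$S=\sum c_{j}X^{j}$:
\begin{equation}
\begin{array}{ll}
c_{6}=6, & c_{2}=2b\left( (2\sigma +\eta )p-\sigma ^{2}\right) , \\
c_{5}=3\sigma -7p+9\eta , & c_{1}=b\left( (\eta -\sigma )b-\sigma
^{2}p\right) , \\
c_{4}=2(b+p^{2}-3\eta p),\qquad & c_{0}=2\sigma ^{2}b^{2}.
\end{array}
\end{equation}
The polynomial $S$ is positive for large $X$. It is also positive just to
the right of $X_{0}$: use $c_{0}>0$ for $\sigma =1$, $c_{1}>0$ for
$\sigma =0$, and $s(X_{0})=0$ for $\sigma =-1$. Hence the number of roots
$X>X_{0}$ is even.

Suppose that all six roots are positive. Then the $c_{j}$ are nonzero and
alternate in sign, which excludes $\sigma =0$.

If $\sigma =-1$, then $c_{1}<0$ gives $p>(\eta +1)b>0$, and $c_{2}>0$ gives
$\eta >2$. So $p>3b>3p^{2}/4$, that is, $p<4/3$. But then $c_{5}>0$, a
contradiction.

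If $\sigma =1$, then $c_{5}<0$ gives $p>0$, so that $p^{2}<4b$. Next,
$c_{1}<0$ gives $\eta p<p+p^{2}/b<p+4$. Consequently
\begin{equation*}
0<c_{2}<6b(p+1),\qquad \tfrac{5}{2}p^{2}-6p-24<c_{4}<10b.
\end{equation*}
By Newton's inequalities \cite{HLP}, the sequence $|c_{j}|/\binom{6}{j}$ is
log-concave when all roots are positive. Hence
$c_{2}c_{4}\geq 225c_{0}c_{6}$ and $c_{2}^{2}\geq 15c_{0}c_{4}$. The first
inequality gives $p>44$. The second gives $36(p+1)^{2}>75p^{2}-180p-720$,
which is false for $p\geq 9$.

It follows that \emph{the total multiplicity of the singular points is $0$,
$2$ or $4$}.

\subsubsection{Types of singular points}

We have $F_{1}=3(u-2s/3)^{2}-D/3$. At a singular point with $D=0$, therefore,
$\Phi _{uu}=0$ and $\Phi _{uX}=-PD^{\prime }/(3X^{2})$. Such a point is a
nondegenerate saddle unless $D^{\prime }=0$. The exception requires
$3h^{2}=4$ and $X=q=\sigma =1$. This is the double point found above, and a
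point of multiplicity two is a cusp.

All other singular points lie over the set
$\mathcal{I}=\{X>X_{0}:D>0\}$. This set is a half-line, except when
$\sigma =1$ and $3h^{2}\geq 4$. In that case it consists of two intervals,
one on each side of $X=1$, and by (\ref{U}) only one of them can contain
singular points. On $\mathcal{I}$ put
$\phi _{\pm }(X)=\Phi (X,u_{\pm }(X))$. These are the jump curves; their use
for locating detached branches goes back at least to \cite{GKB2010}. Since
$\pm \Phi _{uu}>0$ at $u_{\pm }$, there is a local coordinate $\tilde{u}$ in
which
\begin{equation}
\Phi =\phi _{\pm }(X)\pm \tilde{u}^{2},\qquad \text{where}\qquad
\frac{2X\phi _{\pm }^{\prime }}{\phi _{\pm }}=\psi _{\pm }\equiv
\frac{X-\sigma }{u_{\pm }}+\frac{Q}{P}.  \label{split}
\end{equation}
So these singular points are the zeros of $\psi _{\pm }$, and the
multiplicity is the order of the zero. Minima of $\Phi $ are sign changes of
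$\psi _{+}$ from $-$ to $+$. Maxima are sign changes of $\psi _{-}$ from $+$
to $-$. As $X\rightarrow \infty $ we have $\psi _{+}\rightarrow 4$ and
$\psi _{-}\rightarrow 6$.

We use the partial fraction expansion
\begin{equation}
R\equiv \frac{P}{Q}=\frac{1}{3}+\frac{\alpha }{X-q}-\frac{\beta }{X+r},\qquad
\alpha >0,\qquad R(0)=-1.
\end{equation}
It has two consequences for $X>0$.

\begin{itemize}
\item[(R1)] The set where $R>1/3$ is an interval with left end $q$, and
$R^{\prime }<0<R^{\prime \prime }$ on it. Indeed, it is given by $X>q$ and
$\alpha (X+r)>\beta (X-q)$. Since $X-q<X+r$, we have
$\alpha /(X-q)^{j}>\beta /(X+r)^{j}$ there for all $j\geq 1$.

\item[(R2)] On $[0,q)$ we have $R^{\prime }<0$ if $\beta <0$, and
$R^{\prime \prime }<0$ if $\beta \geq 0$. In both cases $R<-1$ implies
$R^{\prime }<0$.
\end{itemize}

We claim that \emph{$\psi _{+}$ has at most two zeros, counted with
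multiplicity}.

(i) Let $3h^{2}\leq 4\sigma $. The quantity
\begin{equation*}
\frac{u_{+}}{|X-\sigma |}=\frac{2}{3}\frac{X+\sigma }{|X-\sigma |}+\frac{1}{3}
\sqrt{1+\frac{(4\sigma -3h^{2})X}{(X-\sigma )^{2}}}
\end{equation*}
exceeds $1$ and decreases as $X$ moves away from $\sigma $. So
$(X-\sigma )/u_{+}$ has modulus less than $1$ and a positive derivative. At
a zero of $\psi _{+}$, therefore, either $X=q$ or $|R|>1$. In both cases
$(Q/P)^{\prime }>0$, by $Q^{\prime }(q)>0$ or by (R1) and (R2). Thus
$\psi _{+}^{\prime }>0$ at every zero, and there is at most one.

In the remaining cases $3h^{2}>4\sigma $, we may assume $q\neq \sigma $, and
we have to count the zeros of $U-u_{+}$. Now
\begin{equation}
u_{+}^{\prime \prime }=-\tfrac{1}{4}h^{2}(3h^{2}-4\sigma )D^{-3/2}<0.
\label{concave}
\end{equation}

(ii) Let $q<\sigma $. Every zero satisfies $X<\sigma $ and
$R=u_{+}/(\sigma -X)>1/3$. These conditions define an interval of
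$\mathcal{I}$, on which
$U^{\prime \prime }=(\sigma -X)R^{\prime \prime }-2R^{\prime }>0$ by (R1).
Hence $(U-u_{+})^{\prime \prime }>0$ there, and the claim follows.

(iii) Let $q>\sigma $ and $\beta <0$. We work on the interval
$\mathcal{I}\cap (\sigma ,q)$, where $R<-1$. If $\sigma \leq 0$, then
$U>X-\sigma \geq s>u_{+}$ and there are no zeros. If $\sigma =1$, then
\begin{equation*}
U^{\prime \prime }=\frac{2\alpha (q-\sigma )}{(q-X)^{3}}-\frac{2\beta
(r+\sigma )}{(X+r)^{3}}>0,
\end{equation*}
and we conclude as in (ii).

(iv) Let $q>\sigma $ and $\beta \geq 0$. On the same interval we count the
zeros of $\Delta =-R-V$, where $V=u_{+}/(X-\sigma )$. By (\ref{concave}),
\begin{equation*}
\left( (X-\sigma )^{2}V^{\prime }\right) ^{\prime }=(X-\sigma
)u_{+}^{\prime \prime }<0.
\end{equation*}
Also $V^{\prime }\rightarrow +\infty $ at the left end of the interval, where
$D=0$. So there is $X_{1}\leq \infty $ such that $V^{\prime }\geq 0$ and
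$V^{\prime \prime }<0$ for $X\leq X_{1}$, while for $X>X_{1}$ the function
$V$ decreases to its limit $1$. For $X\leq X_{1}$ we have
$\Delta ^{\prime \prime }>0$, which allows at most two zeros. At a zero with
$X>X_{1}$ we have $R=-V<-1$, so $\Delta ^{\prime }>0$ by (R2). There is thus
at most one such zero, and it is simple. If it exists, then
$\Delta (X_{1})<0$, and convexity leaves room for at most one zero, a simple
one, to the left of $X_{1}$. This proves the claim.

In particular, $\Phi $ has at most one local minimum, and it is
nondegenerate.

We turn to a zero $X_{\ast }$ of $\psi _{-}$. Suppose first that
$X_{\ast }\leq \sigma $. The function
$u_{-}=\frac{s}{3}(2-\sqrt{1-3h^{2}X/s^{2}})$ increases for $X<\sigma $, so
$(X-\sigma )/u_{-}$ has a positive derivative at $X_{\ast }$. Moreover,
either $X_{\ast }=q=\sigma $ or $R=u_{-}/(\sigma -X_{\ast })>1/3$, so that
$(Q/P)^{\prime }>0$. Hence $\psi _{-}^{\prime }(X_{\ast })>0$, and the point
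is a nondegenerate saddle.

Suppose next that $X_{\ast }>\sigma $. Then
$\psi _{+}(X_{\ast })<\psi _{-}(X_{\ast })=0$. By the claim, $\psi _{+}$ has
exactly one zero $X_{m}>X_{\ast }$. It gives the minimum of $\Phi $, and
\begin{equation}
\phi _{+}\text{ decreases strictly on }[X_{\ast },X_{m}].  \label{descent}
\end{equation}
The zeros of $\psi _{-}$ in $X>\sigma $ therefore have total multiplicity at
most three. Since $\psi _{-}$ is eventually positive, a sign change from $+$
to $-$ must be followed by another sign change. So $\Phi $ has at most one
local maximum, and it is nondegenerate. For the same reason, at a triple
zero the sign changes from $-$ to $+$, which by (\ref{split}) gives a
tacnode. A double zero of $\psi _{\pm }$ gives a cusp. We have proved:

\begin{theorem}
\label{T1}Fix $\sigma $ and $a,h,H>0$. The singular points of all the
profiles (\ref{profile}), $0<\gamma <\infty $, have total multiplicity $0$,
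$2$ or $4$. Each is an isolated point, a self-intersection, a cusp or a
tacnode. The function $\Phi $ has at most one local minimum and at most one
local maximum, and it has a maximum only if it has a minimum.
\end{theorem}

\subsubsection{Isolas and the order of metamorphoses}

Each vertical line $X=\mathrm{const}$ meets a profile in at least one and at
most three points. For small and for large $X$ there is only one point,
because either $\Phi $ is monotone in $u$ or
$\phi _{+}\geq h^{2}sP/(3X)>J$. Over a compact range of $X$ the profile is
compact. A nonsingular profile thus consists of one main branch, which
crosses every vertical line, and of closed curves.

A vertical line through an interior point of an isola meets this isola twice
and the main branch once, so it meets no other isola. The interior of an
isola is therefore a component of $\{\Phi <J\}$ or of $\{\Phi >J\}$. In the
first case it contains the minimum of $\Phi $ and lies above the main branch
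(an \emph{outer} isola). In the second case it contains the maximum and lies
below the main branch (an \emph{inner} isola). By Theorem \ref{T1} there is
at most one of each kind.

Suppose both are present, and let $X_{M}$ be the abscissa of the maximum.
The line $X=X_{M}$ meets the profile three times, so $\phi _{+}(X_{M})<J$.
By (\ref{descent}), the arc $u=u_{+}(X)$, $X_{M}\leq X\leq X_{m}$, stays in
$\{\Phi <J\}$. It ends at the minimum, so it lies inside the outer isola.
Then the line $X=X_{M}$ meets both isolas, which is impossible.

Assume now that all singular points are simple. If $q\neq \sigma $, it
follows from (\ref{grad}) and $F_{2}=Q(u-U)$ that the Hessian determinant of
$\Phi $ at a singular point has the sign of $-S^{\prime }/Q$. By (\ref{U}),
$Q$ has the same sign at all these points, so extrema and saddles alternate.
Hence $\Phi $ has no critical point, or a minimum and a saddle, or a
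minimum, a maximum and two saddles. If $q=\sigma $, the two simple points
are a minimum and a saddle, since $\psi _{\pm }^{\prime }(1)>0$.

Let $J_{m}$ and $J_{M}$ be the values of $\Phi $ at the minimum and at the
maximum. The component of $\{\Phi <J\}$ containing the minimum grows with
$J$. It has compact closure in the open quadrant for $J$ slightly above
$J_{m}$, and it reaches $u=0$ for $J>\phi _{-}(X_{m})$. So a nonsingular
profile has an outer isola exactly when $J$ lies in a bounded interval
$(J_{m},J^{\prime })$. In the same way, it has an inner isola exactly when
$J$ lies in an interval $(J^{\prime \prime },J_{M})$, where
$J^{\prime \prime }\geq \phi _{+}(X_{M})>J_{m}$. The two intervals are
disjoint, and hence
\begin{equation*}
J_{m}<J^{\prime }\leq J^{\prime \prime }<J_{M}.
\end{equation*}
Profiles change by isotopy between critical values, so $J^{\prime }$ and
$J^{\prime \prime }$ are saddle values. Passing a level with a single saddle
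changes the number of isolas by one. Thus $J^{\prime }=J^{\prime \prime }$
only if both saddles lie on that level. We conclude:

\begin{theorem}
\label{T2}Every nonsingular profile (\ref{profile}) consists of the main
branch and at most one isola. If $a,h,H$ are such that no cusp or tacnode
occurs, then exactly one of the following happens as $\gamma $ increases
from $0$ to $\infty $.

\begin{itemize}
\item[I.] There are no singular points and no isolas.

\item[II.] An outer isola is born from an isolated point at $\gamma _{1}$
and joins the main branch through a self-intersection at
$\gamma _{2}>\gamma _{1}$. There are no other singular points.

\item[III.] The two events of II occur first. Then an inner isola detaches
through a second self-intersection at $\gamma _{3}\geq \gamma _{2}$, and it
shrinks to an isolated point at $\gamma _{4}>\gamma _{3}$. There are no
other singular points.
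\end{itemize}
\end{theorem}

For $q\neq \sigma $ the three cases correspond to $0$, $2$ and $4$ roots
$X>X_{0}$ of the polynomial (\ref{S}), and the critical forces are given by
$\gamma ^{2}=\frac{4}{3}\Phi (X,U(X))$.

\subsubsection{Existence of real solutions}

Fix $a$ and $H$, with $q\neq \sigma $. Singular points exist if and only if
$S\leq 0$ somewhere in $X>X_{0}$. This means $h\leq h_{\ast }$, where
\begin{equation}
h_{\ast }^{2}=\max \left( 0,\ \sup_{X>X_{0}}\frac{-4C_{1}C_{2}}{XQ^{2}}
\right) .  \label{hstar}
\end{equation}
A positive supremum is finite and attained, because the quotient tends to
$-\infty $ at $q$ and at infinity and has a nonpositive limit at $X_{0}$.
For $q=\sigma $ the threshold is $h_{\ast }^{2}=4/3$.

If $\sigma =1$ and $3h^{2}<4$, then $\phi _{+}$ is defined on $(0,\infty )$
and tends to infinity at both ends, so it has a minimum. Hence
$h_{\ast }^{2}\geq 4/3$.

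If $\sigma \leq 0$, then $C_{2}-C_{1}=(X-\sigma )P>0$, so $C_{2}$ is positive
near each zero of $C_{1}$. Thus $h_{\ast }>0$ if and only if $C_{1}$ takes a
negative value in $X>|\sigma |$. We have
$C_{1}(|\sigma |)=|\sigma |P(|\sigma |)\geq 0$, and the only possible
positive critical point of $C_{1}$ is $\bar{X}=(p+|\sigma |)/3$, where
$C_{1}=|\sigma |a^{2}-\bar{X}^{3}$. The condition is therefore
$\bar{X}>|\sigma |$ together with $\bar{X}^{3}>|\sigma |a^{2}$.

Finally we consider the inverse problem of \cite{KO2011}. Choose $h$,
$\gamma $, a value $X>X_{0}$ with $D\geq 0$, and $u=u_{+}(X)$ or
$u=u_{-}(X)$. We look for $a,H>0$ which make $(X,u)$ singular. Put
\begin{equation}
\chi =\frac{1}{2}+\frac{X-\sigma }{2u},\qquad \rho =\frac{\gamma }{u}
\sqrt{\frac{3}{8(s-u)}}.  \label{chirho}
\end{equation}
Here $\chi >-1$, because $u>s/3$. The equation $\Phi =J$ reads
$P=\rho ^{2}X^{2}$. Since $Q=P+2(X^{2}-a^{2})$, the equation $F_{2}=0$ reads
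$a^{2}=X^{2}+\chi P$. Hence
\begin{equation}
a=X\sqrt{1+\chi \rho ^{2}},\qquad H^{2}=X\left( \rho ^{2}-\left(
\sqrt{1+\chi \rho ^{2}}-1\right) ^{2}\right) .  \label{aH}
\end{equation}
We need $1+\chi \rho ^{2}>0$ and $1-\rho <\sqrt{1+\chi \rho ^{2}}<1+\rho $.
The left inequality follows from $\chi >-1$, and the right one is equivalent
to $(\chi -1)\rho <2$. Collecting these facts, we obtain:

\begin{theorem}
\label{T3}(a) For given $a,H$, some profile has a singular point if and only
if $h\leq h_{\ast }$. For $\sigma =1$ we always have $h_{\ast }^{2}\geq 4/3$,
and this bound is attained. For $\sigma =0$, $h_{\ast }>0$ if and only if
$H^{2}<2a$. For $\sigma =-1$, $h_{\ast }>0$ if and only if $a>1$ and
$H^{2}<1+2a-3a^{2/3}$.

(b) For given $h,\gamma $, the point $(X,u_{\pm }(X))$ is a singular point
of the profile for some $a,H>0$ if and only if
\begin{equation}
1+\chi \rho ^{2}>0\qquad \text{and}\qquad (\chi -1)\rho <2.  \label{real}
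\end{equation}
The values of $a$ and $H$ are then unique and are given by (\ref{aH}).
\end{theorem}

\subsection{The case of the exact equation}

We now study true solutions of (\ref{exact}). Put $\theta =\Omega \tau $,
$\partial =d/d\theta $ and
$\langle v,w\rangle =\int_{0}^{2\pi }vw\,d\theta $. Let
$\mathcal{S}_{\gamma }$ be the set of all pairs $(\Omega ,z)$ such that
$z(\theta )$ is a $2\pi $-periodic solution. We give $z$ the norm of the
periodic Sobolev space $\mathcal{H}^{2}$. An isola is now a connected
component of $\mathcal{S}_{\gamma }$ which is a smooth closed curve.

We take the mass ratio as the small parameter, with $h=\kappa h_{0}$ and
$\gamma =\kappa \gamma _{0}$. The first operator in (\ref{exact}) is
invertible on periodic functions, so for them (\ref{exact}) is equivalent to
\begin{equation}
\Omega ^{2}z^{\prime \prime }-\sigma z+z^{3}+\kappa \left[ \mathcal{N}
(\Omega \partial )z-\gamma _{0}B\cos (\theta +\delta )\right] =0,
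\label{reduced}
\end{equation}
where
\begin{equation}
\mathcal{N}(x)=h_{0}x+\frac{(Hx+a)x^{2}}{x^{2}+Hx+a},\qquad \mathrm{Im}\,
\mathcal{N}(i\nu )=h_{0}\nu +\frac{H\nu ^{5}}{P(\nu ^{2})}.  \label{N}
\end{equation}
The Fourier multiplier $\mathcal{N}(\Omega \partial )$ is bounded from
$\mathcal{H}^{2}$ to $L^{2}$ and analytic in $\Omega $.

We apply the classical Lyapunov-Schmidt reduction near a periodic orbit
\cite{ChowHale}. The principle that isolas can be read from the energy
balance along a family of free oscillations is taken from
\cite{Kuether2015,CH2020}. What is specific to (\ref{exact}) is that, by
(\ref{N}), the energy loss has a sharp peak whenever a harmonic of $z$
resonates with the main mass.

\subsubsection{Reduction to a plane curve}

For $\kappa =0$, Eq. (\ref{reduced}) has the solutions
\begin{equation*}
z_{\Omega }(\theta )=\hat{z}\,\mathrm{cn}\left( \tfrac{2K}{\pi }\theta
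,k\right) ,\qquad k^{2}=\frac{\hat{z}^{2}}{2(\hat{z}^{2}-\sigma )},\qquad
\hat{z}^{2}>\max (0,2\sigma ),
\end{equation*}
where $K=K(k)$ is the complete elliptic integral and
\begin{equation*}
\frac{\pi }{2\Omega }=\int_{0}^{\pi /2}\frac{d\varphi }{\sqrt{\hat{z}
^{2}\left( 1-\frac{1}{2}\sin ^{2}\varphi \right) -\sigma }}.
\end{equation*}
Thus $d\Omega /d\hat{z}>0$, and $\Omega ^{2}$ takes all values above
$X_{0}$. The Fourier series of $\mathrm{cn}$ \cite[Sec. 22.11]{NIST} gives
\begin{equation}
z_{\Omega }=\sum_{n\text{ odd}}A_{n}\cos n\theta ,\qquad A_{n}=
\frac{2\sqrt{2}\,\Omega }{\cosh \left( n\pi K(\sqrt{1-k^{2}})/2K\right) }>0.
\label{An}
\end{equation}
The operator
$\mathcal{L}=\Omega ^{2}\partial ^{2}-\sigma +3z_{\Omega }^{2}$ is
self-adjoint and Fredholm. Its periodic kernel is spanned by
$z_{\Omega }^{\prime }$, since $d\Omega /d\hat{z}\neq 0$ makes the second
solution of $\mathcal{L}v=0$ nonperiodic. Define the positive functions
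\begin{equation}
W(\Omega )=\langle \mathcal{N}z_{\Omega },z_{\Omega }^{\prime }\rangle =\pi
\sum_{n\text{ odd}}nA_{n}^{2}\,\mathrm{Im}\,\mathcal{N}(in\Omega ),\qquad
M(\Omega )=\frac{W}{\pi BA_{1}}.  \label{M}
\end{equation}

Let $\Omega $ range over a compact interval $I$ on which $\Omega ^{2}>X_{0}$.
Every $z$ in a thin tube around the circle of translates of $z_{\Omega }$ has
a unique representation $(z_{\Omega }+w)(\theta +\varphi )$, with $w$ small
and $\langle w,z_{\Omega }^{\prime }\rangle =0$. We shift $\theta $ by
$\varphi $. The forcing then becomes
\begin{equation*}
B(\xi _{1}\cos \theta -\xi _{2}\sin \theta ),\qquad \xi _{1}+i\xi
_{2}=\gamma _{0}e^{i(\delta -\varphi )},
\end{equation*}
so that $\xi =(\xi _{1},\xi _{2})$ replaces $(\gamma _{0},\varphi )$. Let
$|\xi _{1}|,|\xi _{2}|\leq 3\max_{I}M$. For small $\kappa $, the implicit
function theorem gives a unique $w$ in a fixed small ball such that the left
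side of (\ref{reduced}) at $z=z_{\Omega }+w$ is a multiple of
$z_{\Omega }^{\prime }$. This $w$ is $O(\kappa )$ and is analytic in
$(\Omega ,\xi ,\kappa )$.

Since $\langle z^{\prime },z_{\Omega }^{\prime }\rangle \neq 0$, the left
side of (\ref{reduced}) vanishes if and only if it is orthogonal to
$z^{\prime }$. Its first three terms are always orthogonal to $z^{\prime }$.
After division by $\kappa $ there remains
\begin{equation*}
W-\pi BA_{1}\xi _{2}+O(\kappa )=0.
\end{equation*}
This has a unique solution
$\xi _{2}=\xi _{2}(\Omega ,\xi _{1},\kappa )=M(\Omega )+O(\kappa )$. The
remainders are analytic, so the estimates also hold for derivatives.

The solutions in the tube thus form the level set
$\xi _{1}^{2}+\xi _{2}(\Omega ,\xi _{1},\kappa )^{2}=\gamma _{0}^{2}$. The
second $\xi _{1}$-derivative of the left side is $2+O(\kappa )$. Let
$\Lambda (\Omega )$ be its minimum over $\xi _{1}$, and write the excess over
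this minimum as $\zeta ^{2}$. Then $\zeta =\xi _{1}+O(\kappa )$ is an analytic
coordinate. For $\gamma _{0}\leq 2\max_{I}M$, the part of
$\mathcal{S}_{\gamma }$ in the tube is therefore described \emph{exactly} by
\begin{equation}
\zeta ^{2}+\Lambda (\Omega )=\gamma _{0}^{2},\qquad \Lambda \text{ analytic},
\qquad \Lambda =M^{2}+O(\kappa )\text{ in }C^{2}(I).  \label{normal}
\end{equation}

\subsubsection{Stability}

At $\kappa =0$ the linearization of (\ref{exact}) has two Floquet exponents
with negative real part, coming from the main mass, and a double exponent
$0$. For small $\kappa $, the exponents near $0$ are the values of $\lambda $
for which
\begin{equation*}
\mathcal{T}(\lambda )=\Omega ^{2}(\partial +\lambda )^{2}-\sigma
+3z^{2}+\kappa \mathcal{N}\left( \Omega (\partial +\lambda )\right)
\end{equation*}
has a periodic null function. Let $v(\lambda )$ be the unique function such
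that $\langle v-z_{\Omega }^{\prime },z_{\Omega }^{\prime }\rangle =0$ and
$\mathcal{T}v$ is a multiple of $z_{\Omega }^{\prime }$. The exponents are
the zeros of the analytic function
$d(\lambda ,\kappa )=\langle z_{\Omega }^{\prime },\mathcal{T}v\rangle $.

Without the $\mathcal{N}$ term, the transpose of $\mathcal{T}(\lambda )$ is
$\mathcal{T}(-\lambda )$, so that $d$ is even in $\lambda $. To first order,
the $\mathcal{N}$ term adds
$\kappa \langle v(-\lambda ),\mathcal{N}(\Omega (\partial +\lambda
))v(\lambda )\rangle $. Hence
\begin{equation*}
d=d_{2}\lambda ^{2}+\kappa (d_{0}+d_{1}\lambda )+O\left( |\lambda
|^{4}+\kappa |\lambda |^{2}+\kappa ^{2}\right) .
\end{equation*}
At $\kappa =0$ we have $v=z_{\Omega }^{\prime }+\lambda v_{1}+O(\lambda
^{2})$, where $\mathcal{L}v_{1}=-2\Omega ^{2}z_{\Omega }^{\prime \prime }$.
Differentiating the equation for $z_{\Omega }$ with respect to $\Omega $
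shows that $v_{1}=\Omega \,\partial z_{\Omega }/\partial \Omega $. Therefore
\begin{align*}
d_{2}& =\Omega ^{2}\langle z_{\Omega }^{\prime },z_{\Omega }^{\prime
}+2v_{1}^{\prime }\rangle =\Omega ^{2}\tfrac{d}{d\Omega }\left( \Omega
\langle z_{\Omega }^{\prime },z_{\Omega }^{\prime }\rangle \right) , \\
d_{1}& =\langle z_{\Omega }^{\prime },\Omega \mathcal{N}^{\prime }(\Omega
\partial )z_{\Omega }^{\prime }\rangle +\langle z_{\Omega }^{\prime },
\mathcal{N}v_{1}\rangle +\langle v_{1}^{\prime },\mathcal{N}z_{\Omega
}\rangle =\Omega \tfrac{dW}{d\Omega }.
\end{align*}
Here $d_{2}>0$, because
$\Omega \langle z_{\Omega }^{\prime },z_{\Omega }^{\prime }\rangle $ is the
area enclosed by the orbit in the phase plane and $d\Omega /d\hat{z}>0$.
Differentiating (\ref{reduced}) with respect to $\theta $ gives
$\mathcal{T}(0)z^{\prime }=-\kappa B(\xi _{1}\sin \theta +\xi _{2}\cos
\theta )$. Since $v(0)=z^{\prime }+O(\kappa )$, we get
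$d_{0}=\pi BA_{1}\xi _{1}$. For $\xi _{1}>0$ the two exponents are thus
\begin{equation}
\lambda =\pm i\sqrt{\kappa d_{0}/d_{2}}-\kappa \frac{d_{1}}{2d_{2}}+O(\kappa
^{3/2}).  \label{floquet}
\end{equation}
It follows that solutions on which $\xi _{1}$ and $dW/d\Omega $ exceed fixed
positive constants are asymptotically stable for small $\kappa $.

\subsubsection{Many isolas}

Fix $N\geq 1$, $h_{0}>0$ and $a>(2N+3)^{2}X_{0}$. Let
$\Omega _{n}=\sqrt{a}/n$ for $n=3,5,\ldots ,2N+3$, and choose $I$ with these
points in its interior. Near $\Omega _{n}$ put $n\Omega =\sqrt{a}+Hx/2$. For
bounded $x$,
\begin{equation*}
P(n^{2}\Omega ^{2})=aH^{2}\left( 1+x^{2}+O(H)\right) .
\end{equation*}
As $H\rightarrow 0$, the sum of the other terms of (\ref{M}) stays bounded
together with its derivatives, because the coefficients (\ref{An}) decay
exponentially. Also $B$ has a finite positive limit, because
$\Omega _{n}^{2}<a$. Hence, in $C^{2}$ on bounded intervals of $x$,
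\begin{equation}
HW\rightarrow \frac{\pi na^{3/2}A_{n}(\Omega _{n})^{2}}{1+x^{2}},\qquad
HM\rightarrow \frac{e_{n}}{1+x^{2}},  \label{peaks}
\end{equation}
with constants $e_{n}$. These are positive because no $A_{n}$ vanishes.

Let $e=\min e_{n}$, and let $\Omega _{n}^{\ast }$ correspond to the negative
$x$ with $e_{n}/(1+x^{2})=e/4$. Fix $H$ so small that $M$ has a nondegenerate
maximum near each $\Omega _{n}$ and
\begin{equation}
M(\Omega _{n})>\frac{4e}{5H},\qquad M(\Omega _{n}^{\ast })<\frac{e}{3H},
\qquad \frac{dW}{d\Omega }(\Omega _{n}^{\ast })>0,  \label{levels}
\end{equation}
with $\Omega _{n+2}<\Omega _{n}^{\ast }<\Omega _{n}$. For small $\kappa $,
the function $\sqrt{\Lambda }$ inherits these properties of $M$.

Take $\gamma _{0}$ between $e/(2H)$ and $3e/(4H)$, avoiding the finitely many
critical values of $\sqrt{\Lambda }$. For $n=3,\ldots ,2N+1$, the component
of $\{\Lambda \leq \gamma _{0}^{2}\}$ containing $\Omega _{n}^{\ast }$ is a
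compact subinterval of $(\Omega _{n+2},\Omega _{n})$. Over it, Eq.
(\ref{normal}) defines a smooth closed curve. This curve is compact, and it
is open in $\mathcal{S}_{\gamma }$ because the tube is open. So it is an
isola. Its point with $\Omega =\Omega _{n}^{\ast }$ and $\zeta >0$ is
asymptotically stable by (\ref{floquet}) and (\ref{levels}), and so are the
neighbouring points.

Moreover, $\Lambda $ has an interior minimum on each
$(\Omega _{n+2},\Omega _{n})$, which is strict by analyticity. By
(\ref{normal}) it gives an isolated point of $\mathcal{S}_{\gamma }$ at the
corresponding $\gamma $. Each nondegenerate maximum of $\Lambda $ gives two
branches which cross transversally. We have proved:

\begin{theorem}
\label{T4}Let $N\geq 1$ and $h_{0},a>0$. If $\sigma =-1$, assume also that
$a>(2N+3)^{2}$. For every sufficiently small $H>0$ there is $\kappa _{0}>0$
such that the exact equation (\ref{exact}), with $0<\kappa <\kappa _{0}$ and
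$h=\kappa h_{0}$, has the following properties.

(a) For all $\gamma $ in some open interval, the solutions of period
$2\pi /\Omega $ form at least $N$ isolas, one in each of the windows
\begin{equation*}
\frac{\sqrt{a}}{2j+3}<\Omega <\frac{\sqrt{a}}{2j+1},\qquad j=1,\ldots ,N.
\end{equation*}
Each of these isolas contains an arc of asymptotically stable solutions.

(b) As $\gamma $ varies, $\mathcal{S}_{\gamma }$ passes through at least $N$
isolated points and at least $N+1$ transversal self-intersections.
\end{theorem}

\section{Analytical computations}

We show that every possibility in Theorems \ref{T1} and \ref{T2} occurs for
$\sigma =1$, the case of \cite{KO2011}.

Scenario I occurs whenever $h>h_{\ast }$. The condition $q=1$ means
$H^{2}=a^{2}+2a-3$. Under it, scenario II occurs for $h^{2}<4/3$. At
$h^{2}=4/3$ the two singular points merge into the cusp found in
\cite{KO2020}.

For scenario III take $a=30$, $H=2$, $h=0.8$, so that $p=56$, $b=900$ and
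$\eta =0.16$. Then
\begin{center}
\begin{tabular}{rrrrc}
$X$ & $C_{1}$ & $C_{2}$ & $Q$ & sign of $S$ \\
$5$ & $-2025$ & $555$ & $-1105$ & $-$ \\
$15$ & $-6525$ & $-2535$ & $-1065$ & $+$ \\
$27$ & $-1629$ & $1413$ & $-225$ & $-$
\end{tabular}
\end{center}
Since $S$ is positive at $0$ and at infinity, it has four positive roots. By
Theorem \ref{T1} they are simple.

To obtain a tacnode, put
\begin{equation}
X_{t}=3+\sqrt{6},\qquad p=\tfrac{9}{2}X_{t},\qquad b=\tfrac{3}{2}X_{t}^{3}.
\end{equation}
Then $p^{2}<4b$, so these values correspond to positive $a$ and $H$. Also
$q\neq 1$, $C_{2}=3(X-X_{t})^{3}$ and
$C_{1}(X_{t})=(1-X_{t})P(X_{t})\neq 0$. The Jacobian determinant of
$(C_{2},C_{2}^{\prime },C_{2}^{\prime \prime })$ with respect to $(X,p,b)$ has
modulus $36(X_{t}^{2}-4X_{t}+1)\neq 0$. By the implicit function theorem,
$S/C_{1}=C_{2}+\eta XQ^{2}/C_{1}$ has a triple root for every small $h>0$ and
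suitable nearby $p,b$. By Theorem \ref{T1} this singular point is a tacnode.

Finally we apply Theorem \ref{T3} to the examples of \cite{KO2011}, where
$X=9$, $h=0.8$ and $\gamma =1.5$. For $u_{+}\approx 9.698$, Eq. (\ref{aH})
gives $a\approx 9.121$ and $H\approx 0.516$. For $u_{-}\approx 3.635$ it
gives $a\approx 9.072$ and $H\approx 0.2995$. Both results agree with
\cite{KO2011}. In the first case $\chi \approx 0.91$, so (\ref{real}) holds
for every $\gamma $. In the second case $\chi \approx 1.60$, and real
solutions cease to exist at $\gamma \approx 49.9$. Reality can therefore
fail, although here only for a force far larger than the one used in that
paper.

\section{Summary and discussion}

Theorems \ref{T1}--\ref{T3} determine the number, the types and the order of
the singular points of the KBM profile of the effective equation, and the
conditions under which they exist. No smallness of $a$, $h$, $H$ or $\gamma $
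is assumed. The order found in scenario III is also the order of the four
singular points computed numerically in \cite[Table 1]{KO2013} for a nearby
model with $\kappa =0.05$ and weak cubic damping.

Theorem \ref{T4} shows that both metamorphoses predicted in \cite{KO2011}
occur for true solutions of the two-mass system, and that there is no
uniform bound on their number. The solutions concerned have the period of
the force, unlike the subharmonic isolas found numerically for the Duffing
oscillator in \cite{MDW2018}. They are separated by frequencies at which a
higher harmonic of the internal motion transfers energy to the main mass.

Neither of the usual approximations can reproduce this. The effective
equation drops the term responsible for the peaks (\ref{peaks}). The
first-harmonic profile of (\ref{exact}), given in \cite{KO2013}, is a curve
of degree five in $(\Omega ^{2},A^{2})$, so by Harnack's theorem it has at
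most seven components in the projective plane. A small mass ratio alone
therefore does not guarantee that either approximate profile has the correct
number of isolas.

Theorems \ref{T1}--\ref{T3} concern the approximate profile (\ref{profile})
and say nothing about stability. Theorem \ref{T4} gives no explicit bounds on
$H$ and $\kappa _{0}$. It remains open whether the number of isolas is
unbounded at a fixed mass ratio, and what the sharp bound is for the
first-harmonic profile of the exact equation.

\end{document}
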